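\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\lstar}{\mathbin{\bar{\ast}}}
\newcommand{\rstar}{\mathbin{\underline{\ast}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
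\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[A short proof of the twisted fusion rules theorem]{A short proof of the twisted fusion rules theorem for vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex operator algebra, let $g_1,g_2$ be commuting automorphisms of finite order, and put $g_3=g_1g_2$. Yiyi Zhu attached to a $g_1$-twisted module $M^1$ a family of bimodules $\A_{g_3,g_2,n,m}(M^1)$ over twisted Zhu algebras, and expressed twisted fusion rules through them when $V$ is strongly rational. We prove this fusion rules theorem directly, from one residue of the Jacobi identity and Schur's lemma. The proof needs no rationality, only that there be finitely many irreducible $g_2$- and $g_3$-twisted modules. It also yields the description of the tensor product by bimodules. The original statements omit necessary nonvanishing conditions on homogeneous components, which we supply.
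\end{abstract}

\maketitle

\section{Introduction}

The Zhu algebra $A(V)$ \cite{Z96} turns questions about modules over a vertex operator algebra $V$ into questions about an associative algebra. The bimodules $A(M)$ of Frenkel and Zhu \cite{FZ92} do the same for intertwining operators. Their fusion rules theorem was proved by Li \cite{Li99a}, under hypotheses that hold for rational $V$, and later by Liu \cite{Liu23}. Dong and Ren \cite{DR13} extended it to higher Zhu algebras. For an automorphism $g$ with $g^T=1$ and for $n,m\in\frac1T\N$, Dong, Li and Mason introduced algebras $A_{g,n}(V)$ \cite{DLM98a,DLM98b}, and Dong and Jiang introduced bimodules $A_{g,n,m}(V)$ \cite{DJ08a,DJ08b}.

Now let $g_1,g_2$ be commuting automorphisms with $g_1^T=g_2^T=1$, and let $g_3=g_1g_2$. For a $g_1$-twisted module $M^1$, Yiyi Zhu \cite{Z24} defined an $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodule $\A_{g_3,g_2,n,m}(M^1)$. It is the quotient of $M^1$ by the vectors whose component of degree $n-m$ vanishes in degrees at most $m$, for every intertwining operator. The twisted fusion rules theorem \cite[Theorem 5.9]{Z24} states that, for strongly rational $V$ and irreducible $g_i$-twisted modules $M^i$,
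\begin{equation}\label{eq:main}
\I\binom{M^3}{M^1\,M^2}\cong
\Hom_{A_{g_3,m}(V)}\bigl(\A_{g_3,g_2,m,m}(M^1)\otimes_{A_{g_2,m}(V)}M^2(m),\,M^3(m)\bigr).
\end{equation}
The proof there goes through the tensor product. A twisted module and an intertwining operator are assembled from the bimodules, and their associativity and commutativity are verified by binomial identities.

There are two other approaches to twisted fusion rules. Gao, Liu and Zhu use correlation functions and conformal blocks, when $g_1=1$ or all three automorphisms generate the same cyclic group \cite{GLZ25,GLZ24}. Xu \cite{Xu26}, following Huang \cite{H22}, treats all commuting $g_1,g_2$ with algebras of infinite matrices. In Xu's formula the whole of $M^2$ and $M^3$ takes the place of single components.

The first goal of this paper is a direct proof of \eqref{eq:main}. It has two steps. First, the left and right products of \cite{Z24} are truncated binomial series, so a single form of the Jacobi identity computes both. Second, the definition of $\A_{g_3,g_2,n,m}(M^1)$ places it inside a semisimple bimodule whose multiplicity spaces have the spaces of intertwining operators as their duals. Irreducibility forces this inclusion to be an equality, and Schur's lemma then gives \eqref{eq:main}. No associativity or commutativity has to be verified. We use neither rationality nor the finiteness of fusion rules, and the result holds for every $C_2$-cofinite $V$; see Theorem \ref{thm:fusion}.

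One correction is needed. If $M^2(m)$ or $M^3(m)$ is zero, then so is the right side of \eqref{eq:main}, while the left side need not be. We prove \eqref{eq:main} whenever both components are nonzero. This covers every case in which it is true, apart from the trivial one where both sides vanish.

The second goal is to recover the tensor product theorem of \cite{Z24}, which now follows in a few lines; see Theorem \ref{thm:tensor}. It needs a similar correction, given in Remark \ref{rmk:Tm}.

The closest precedent for our argument is \cite[Section 4]{DR13}. In the untwisted rational case, Dong and Ren decompose their bimodule with fusion rules as multiplicities, and they prove a counterpart of Lemma \ref{lem:nonzero}. They deduce the decomposition from the fusion rules theorem, whereas we obtain it first. For $M^1=V$ and rational $V$ it goes back to \cite{DJ08a}. The universal intertwining operator of Section \ref{sec:properties} is the one used by Huang and Lepowsky \cite{HL95}. Testing the Jacobi identity against functions with prescribed expansions is a standard device in the theory of conformal blocks; see \cite{TUY89,GLZ24}. Our argument relies on the definition of the bimodule through intertwining operators. Like \cite{Z24}, it gives no spanning set for the relations, so it does not reprove the theorems above whose bimodules are defined by explicit relations.

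The paper is arranged as follows. Section \ref{sec:prelims} fixes notation and puts the Jacobi identity in the form we need. Section \ref{sec:bimodules} constructs the bimodules, and Section \ref{sec:properties} determines their structure. Section \ref{sec:fusion} deduces the fusion rules theorem and the tensor product. No result of \cite{Z24} is assumed.

\section{Preliminaries}\label{sec:prelims}

Throughout, $V$ is a vertex operator algebra over $\C$ with conformal vector $\omega$, and $T$ is a positive integer. Binomials are expanded in nonnegative powers of their second summand.

\subsection{Twisted modules}
Let $g$ be an automorphism of $V$ with $g^T=1$. Weak, admissible and ordinary $g$-twisted modules are as in \cite{DLM98a}, and a \emph{$g$-twisted module} means an ordinary one. If $ga=e^{2\pi\iu r/T}a$, then $Y_M(a,z)=\sum_{k\in\frac rT+\Z}a_{(k)}z^{-k-1}$, and the other modes of $a$ are zero.

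Call a weak module $M$ \emph{graded} if, for a chosen $h\in\C$,
\[
M=\bigoplus_{s\in\frac1T\N}M(s),\qquad M(s)=\{u\in M\mid L_{(0)}u=(h+s)u\}.
\]
We put $M(s)=0$ for $s<0$ and $\Omega_m(M)=\bigoplus_{s\le m}M(s)$. For homogeneous $a\in V$ and $d\in\frac1T\Z$, the operator $o_d(a)=a_{(\wt a-1-d)}$ maps $M(s)$ to $M(s+d)$. We extend $o_d$ linearly to $V$.

An irreducible $g$-twisted module is graded, with finite-dimensional components. For such a module we always choose $h$ so that $M(0)\ne0$. Then $\Omega_m(M)$ agrees with the space so denoted in \cite{DLM98b,Z24}. Let $\Irr_g(V)$ be a set of representatives of the irreducible $g$-twisted modules.

Recall that $V$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is \emph{regular} if every weak module is a direct sum of irreducible ordinary modules.

\begin{proposition}\label{prop:known}
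Let $g$ be an automorphism of $V$ of finite order.
\begin{enumerate}
\item If $V$ is $C_2$-cofinite, then $\Irr_g(V)$ is finite \cite{DLM00}.
\item If $V$ is strongly rational, then every $g$-twisted module is completely reducible, and $V^G$ is regular for every finite solvable group $G$ of automorphisms \cite{CM16,ADJR18}.
\item A regular vertex operator algebra has finitely many irreducible modules, and the fusion rules among them are finite \cite{DLM98a,Li99b}.
\end{enumerate}
\end{proposition}

Parts (2) and (3) are used only for the last assertion of Theorem \ref{thm:tensor}.

\subsection{Twisted Zhu algebras}
We need just one property of these algebras.

\begin{theorem}[\cite{DLM98b}]\label{thm:zhu}
For $m\in\frac1T\N$, the twisted Zhu algebra $A_{g,m}(V)$ is a quotient space of $V$ and a unital associative algebra. If $M$ is an admissible $g$-twisted module and $s\le m$, then $M(s)$ is an $A_{g,m}(V)$-module on which the class of $a\in V$ acts as $o_0(a)$.
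\end{theorem}

\subsection{Twisted intertwining operators}
Fix commuting automorphisms $g_1,g_2$ with $g_1^T=g_2^T=1$, and put $g_3=g_1g_2$. Let $V^{(j_1,j_2)}$ be the subspace of $V$ on which $g_k$ acts as $e^{2\pi\iu j_k/T}$ for $k=1,2$. As in \cite{Z24}, we set $(-z_2+z_1)^\beta=e^{\pi\iu\beta}(z_2-z_1)^\beta$.

\begin{definition}[\cite{X95,LS22}]
Let $M^k$ be a weak $g_k$-twisted module for $k=1,2,3$. An \emph{intertwining operator} of type $\binom{M^3}{M^1\,M^2}$ is a linear map $I(-,z)\colon M^1\to\Hom(M^2,M^3)\{z\}$ with three properties. The exponents of $z$ in $I(v,z)u$ are bounded below in each coset of $\mathbb Q$. Next, $I(L_{(-1)}v,z)=\frac{d}{dz}I(v,z)$. Finally, for $a\in V^{(j_1,j_2)}$,
\begin{equation}\label{eq:jacobi}
\begin{aligned}
&z_0^{-1}\delta\Bigl(\frac{z_1-z_2}{z_0}\Bigr)\Bigl(\frac{z_1-z_2}{z_0}\Bigr)^{j_1/T}Y_{M^3}(a,z_1)I(v,z_2)\\
&\quad-z_0^{-1}\delta\Bigl(\frac{-z_2+z_1}{z_0}\Bigr)\Bigl(\frac{-z_2+z_1}{z_0}\Bigr)^{j_1/T}I(v,z_2)Y_{M^2}(a,z_1)\\
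&\qquad=z_1^{-1}\delta\Bigl(\frac{z_2+z_0}{z_1}\Bigr)\Bigl(\frac{z_2+z_0}{z_1}\Bigr)^{j_2/T}I(Y_{M^1}(a,z_0)v,z_2).
\end{aligned}
\end{equation}
These operators form a vector space $\I\binom{M^3}{M^1\,M^2}$.
\end{definition}

From now on $M^1$ is a $g_1$-twisted module, not necessarily irreducible. Suppose that $M^2,M^3$ are graded, with constants $h_2,h_3$. The usual relation $[L_{(0)},I(v,z)]=z\frac{d}{dz}I(v,z)+I(L_{(0)}v,z)$ shows that, for $v$ of weight $\wt v$,
\begin{equation}\label{eq:components}
I(v,z)=\sum_{d\in\frac1T\Z}o^I_d(v)\,z^{h_3-h_2-\wt v+d},\qquad o^I_d(v)M^2(s)\subseteq M^3(s+d).
\end{equation}
We extend $o^I_d$ linearly to $M^1$.

Fix a homogeneous $a\in V^{(j_1,j_2)}$. To a symbol $f=x^\alpha(x-1)^\beta$ with $\alpha\in\frac{j_2}T+\Z$ and $\beta\in\frac{j_1}T+\Z$, attach its expansions at $\infty$ and at $0$,
\[
f_\infty=x^{\alpha+\beta}(1-x^{-1})^\beta,\qquad f_0=e^{\pi\iu\beta}x^\alpha(1-x)^\beta,
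\]
and the operator on $M^1$ given by
\[
a_fv=\Res_z(1+z)^{\wt a-1+\alpha}z^\beta\,Y_{M^1}(a,z)v.
\]
Extend all three linearly to finite linear combinations of symbols. Write $[x^k]$ for the coefficient of $x^k$.

\begin{lemma}\label{lem:jacobi}
For $v\in M^1$ and $d\in\frac1T\Z$,
\begin{equation}\label{eq:residue}
o^I_d(a_fv)=\sum_k\bigl([x^k]f_\infty\bigr)\,o_{-k}(a)\,o^I_{d+k}(v)-\sum_k\bigl([x^k]f_0\bigr)\,o^I_{d+k}(v)\,o_{-k}(a).
\end{equation}
Both sums are finite on each vector of $M^2$.
\end{lemma}

\begin{proof}
We may take $v$ homogeneous and $f=x^\alpha(x-1)^\beta$. Put $c=\wt a-1+\alpha$. Applying $\Res_{z_0}\Res_{z_1}z_0^\beta z_1^c$ to \eqref{eq:jacobi} gives
\begin{multline*}
\Res_{z_1}z_1^c\Bigl((z_1-z_2)^\beta Y_{M^3}(a,z_1)I(v,z_2)-e^{\pi\iu\beta}(z_2-z_1)^\beta I(v,z_2)Y_{M^2}(a,z_1)\Bigr)\\
=\Res_{z_0}(z_2+z_0)^cz_0^\beta\,I(Y_{M^1}(a,z_0)v,z_2).
\end{multline*}
On each side, the part that raises degrees by $d$ is a multiple of a single power of $z_2$. Take this part and set $z_2=1$. The sums are finite because $M^2$ and $M^3$ have no negative degrees.
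\end{proof}

\begin{definition}[\cite{HL95}]
A \emph{tensor product} of $M^1$ and a $g_2$-twisted module $M^2$ is a $g_3$-twisted module $P$ with an operator $F\in\I\binom{P}{M^1\,M^2}$ such that, for every $g_3$-twisted module $M^3$, the map $\phi\mapsto\phi\circ F$ is a bijection from $\Hom_V(P,M^3)$ to $\I\binom{M^3}{M^1\,M^2}$.
\end{definition}

\section{Bimodules over twisted Zhu algebras}\label{sec:bimodules}

Let $m,n,p\in\frac1T\N$, let $v\in M^1$, and let $a\in V^{(j_1,j_2)}$ be homogeneous. Define $\lambda,\mu,\sigma,\tau$ by
\begin{align*}
\lambda&\in\bigl(\tfrac{j_2}T+\Z\bigr)\cap(m-1,m],&\sigma&=\lambda+n-p,\\
\mu&\in\bigl(-\tfrac{j_1+j_2}T+\Z\bigr)\cap(n-1,n],&\tau&=\mu+m-p.
\end{align*}
The two products of \cite{Z24} are
\begin{align}
a\lstar^n_{m,p}v&=\sum_{i=0}^{\lfloor p\rfloor}(-1)^i\binom{\sigma+i}{i}\Res_z\frac{(1+z)^{\wt a+\lambda}}{z^{\sigma+i+1}}Y_{M^1}(a,z)v,\label{eq:leftprod}\\
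v\rstar^n_{m,p}a&=e^{\pi\iu\tau}\sum_{i=0}^{\lfloor p\rfloor}\binom{\tau+i}{i}\Res_z\frac{(1+z)^{\wt a+m-p+i-1}}{z^{\tau+i+1}}Y_{M^1}(a,z)v,\label{eq:rightprod}
\end{align}
extended linearly in $a$. The residues in \eqref{eq:leftprod} vanish unless $p-n\in\frac{j_1+j_2}T+\Z$, and those in \eqref{eq:rightprod} vanish unless $m-p\in\frac{j_2}T+\Z$. In \cite{Z24}, \eqref{eq:rightprod} is written with $e^{-\pi\iu\tau}g_1^{-1}a$ in place of $e^{\pi\iu\tau}a$, and with $\lambda-\lfloor p\rfloor$ in place of $m-p$ in the exponent of $1+z$. These agree when $m-p\in\frac{j_2}T+\Z$.

\begin{proposition}\label{prop:products}
Let $M^2,M^3$ be graded and $I\in\I\binom{M^3}{M^1\,M^2}$. For $a\in V$ and $v\in M^1$, we have on $\Omega_m(M^2)$
\begin{align}
o^I_{n-m}(a\lstar^n_{m,p}v)&=o_{n-p}(a)\,o^I_{p-m}(v),\label{eq:left}\\
o^I_{n-m}(v\rstar^n_{m,p}a)&=o^I_{n-p}(v)\,o_{p-m}(a).\label{eq:right}
\end{align}
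\end{proposition}

\begin{proof}
Let $a\in V^{(j_1,j_2)}$ be homogeneous. If the congruence attached to a product fails, then both the product and the corresponding mode of $a$ are zero. So assume that it holds. Apply \eqref{eq:residue} with $d=n-m$ to a vector of $\Omega_m(M^2)$. The terms with $k<-n$ in the first sum, and those with $k>m$ in the second, pass through a negative degree. Hence \emph{we may discard the powers below $x^{-n}$ in $f_\infty$ and the powers above $x^m$ in $f_0$}.

We have $a\lstar^n_{m,p}v=a_fv$ for
\[
f=x^{\lambda+1}\sum_{i=0}^{\lfloor p\rfloor}\binom{-\sigma-1}{i}(x-1)^{-\sigma-1-i}.
\]
All exponents in $f_0$ are at least $\lambda+1>m$. If the sum ran over all $i\ge0$, its expansion at $\infty$ would be $x^{\lambda+1}((x-1)+1)^{-\sigma-1}=x^{p-n}$. The missing terms have exponents at most $p-n-\lfloor p\rfloor-1<-n$. Thus only $x^{p-n}$ in $f_\infty$ contributes, which gives \eqref{eq:left}.

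Similarly, $v\rstar^n_{m,p}a=a_fv$ for
\[
f=e^{\pi\iu\tau}\sum_{i=0}^{\lfloor p\rfloor}\binom{\tau+i}{i}x^{m-p+i}(x-1)^{-\tau-1-i}.
\]
All exponents in $f_\infty$ are at most $-\mu-1<-n$, and
\[
f_0=-x^{m-p}(1-x)^{-\tau-1}\sum_{i=0}^{\lfloor p\rfloor}\binom{-\tau-1}{i}\Bigl(\frac{x}{1-x}\Bigr)^i.
\]
Since $1+\frac{x}{1-x}=(1-x)^{-1}$, summing over all $i\ge0$ would give $-x^{m-p}$. The missing terms have exponents at least $m-p+\lfloor p\rfloor+1>m$. Thus only $-x^{m-p}$ in $f_0$ contributes, which gives \eqref{eq:right}.
\end{proof}

\begin{definition}[\cite{Z24}]
Let $\mathcal O_{n,m}$ be the space of $v\in M^1$ such that $o^I_{n-m}(v)\Omega_m(W^2)=0$ for all $W^2\in\Irr_{g_2}(V)$, $W^3\in\Irr_{g_3}(V)$ and $I\in\I\binom{W^3}{M^1\,W^2}$. Set
\[
\A_{n,m}=\A_{g_3,g_2,n,m}(M^1)=M^1/\mathcal O_{n,m}.
\]
\end{definition}

\begin{theorem}\label{thm:bimodule}
The products $\lstar^n_{m,n}$ and $\rstar^n_{m,m}$ make $\A_{n,m}$ an $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodule.
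\end{theorem}

\begin{proof}
The maps $o^I_{n-m}$ embed $\A_{n,m}$ in $\prod_{W^2,W^3,I}\Hom(\Omega_m(W^2),\Omega_n(W^3))$, which is a bimodule by Theorem \ref{thm:zhu}. By \eqref{eq:left} with $p=n$ and \eqref{eq:right} with $p=m$, the image is a sub-bimodule, and the two products induce its actions.
\end{proof}

\section{Structure of the bimodules}\label{sec:properties}

We begin with three consequences of Proposition \ref{prop:products}. The first two are well known (see \cite{DM97,Li94,DLM98b,DR13}), and their proofs are included for completeness.

\begin{lemma}\label{lem:span}
Let $I$ be as in Proposition \ref{prop:products} and $u\in M^2(m)$. The span $S(I,u)$ of all vectors $o^I_d(v)u$ is a submodule of $M^3$, and it contains every $o^I_d(v)o_e(a)u$. In particular, the submodule generated by a homogeneous vector $u$ of a graded $g$-twisted module $M$ is spanned by the vectors $o_d(a)u$.
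\end{lemma}

\begin{proof}
The vectors $o_e(a)o^I_d(v)u$ and $o^I_d(v)o_e(a)u$ are zero if they pass through a negative degree. Otherwise \eqref{eq:left} and \eqref{eq:right} write each of them as $o^I_{d+e}(v')u$ for some $v'\in M^1$. For the last assertion take $(g_1,g_2)=(1,g)$, $M^1=V$ and $I=Y_M$.
\end{proof}

\begin{lemma}\label{lem:simple}
The nonzero spaces $W(s)$, for $W\in\Irr_g(V)$ and $s\le m$, are simple and pairwise inequivalent $A_{g,m}(V)$-modules.
\end{lemma}

\begin{proof}
If $0\ne u\in W(s)$, then $W(s)=o_0(V)u$ by Lemma \ref{lem:span}. So $W(s)$ is simple.

Let $\theta\colon W(s)\to\widetilde W(t)$ be an isomorphism. It commutes with $L_{(0)}=o_0(\omega)$, so the two spaces have the same weight. Hence $W\oplus\widetilde W$ is graded and $(u,\theta u)$ is homogeneous. By Lemma \ref{lem:span}, the submodule $N$ generated by $(u,\theta u)$ meets this weight space in the graph of $\theta$. So $N$ contains neither $W$ nor $\widetilde W$. By irreducibility it meets both trivially, and so projects isomorphically onto both. Thus $W=\widetilde W$, and comparing weights gives $s=t$.
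\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $W^2,W^3$ be irreducible, $I\in\I\binom{W^3}{M^1\,W^2}$, $0\ne u\in W^2(s)$ and $W^3(t)\ne0$. If $o^I_{t-s}(v)u=0$ for all $v\in M^1$, then $I=0$.
\end{lemma}

\begin{proof}
The submodule $S(I,u)$ of $W^3$ is zero in degree $t$, so it is zero. By Lemma \ref{lem:span}, every $o^I_d(v)$ then kills every $o_e(a)u$, and these vectors span $W^2$.
\end{proof}

Next we collect all intertwining operators of a given type into one. Fix $W^2\in\Irr_{g_2}(V)$ and $W^3\in\Irr_{g_3}(V)$, and write $\I=\I\binom{W^3}{M^1\,W^2}$. Let $X=X(W^2,W^3)\subseteq\I^*$ be the span of the matrix coefficients
\[
I\longmapsto\langle\eta,o^I_d(v)u\rangle\qquad\bigl(\eta\in(W^3)^*,\ v\in M^1,\ u\in W^2,\ d\in\tfrac1T\Z\bigr).
\]
Thus $X=\I^*$ if $\I$ is finite-dimensional. Let $\ev_I\in X^*$ be evaluation at $I$. The components of $W^3$ are finite-dimensional, so for $u\in W^2(s)$ there is a unique vector $o^F_d(v)u\in X\otimes W^3(s+d)$ with
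\begin{equation}\label{eq:F}
(\ev_I\otimes1)\,o^F_d(v)u=o^I_d(v)u\qquad\text{for all }I\in\I.
\end{equation}
Define $F(v,z)$ from these components by \eqref{eq:components}. We regard $X\otimes W^3$ as a graded module, with $V$ acting on the second factor.

\begin{lemma}\label{lem:universal}
The map $F$ is an intertwining operator of type $\binom{X\otimes W^3}{M^1\ W^2}$, and $\xi\mapsto(\xi\otimes1)\circ F$ is an isomorphism from $X^*$ onto $\I$.
\end{lemma}

\begin{proof}
The exponents in $F(v,z)u$ are bounded below because there are no negative degrees. Each coefficient of the other two axioms, applied to a vector of $W^2$, is a finite linear relation in $X\otimes W^3$. By \eqref{eq:F}, it holds after applying any of the module maps $\ev_I\otimes1$. These maps have zero common kernel, so the relation holds.

Hence $(\xi\otimes1)\circ F\in\I$ for every $\xi\in X^*$. The resulting map is surjective since it sends $\ev_I$ to $I$. It is injective since $(\xi\otimes1)\circ F=0$ says that $\xi$ kills all the matrix coefficients.
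\end{proof}

For the rest of the paper we assume that
\begin{equation}\label{eq:finite}
\Irr_{g_2}(V)\text{ and }\Irr_{g_3}(V)\text{ are finite.}
\end{equation}
By Proposition \ref{prop:known}(1), this holds if $V$ is $C_2$-cofinite, and in particular if $V$ is strongly rational. Consider the finite direct sum
\[
\B_{n,m}=\bigoplus_{W^2,W^3,\,l}X(W^2,W^3)\otimes\Hom\bigl(W^2(m-l),W^3(n-l)\bigr),
\]
where $W^k\in\Irr_{g_k}(V)$ and $l\in\frac1T\N$ with $l\le\min\{m,n\}$.

Each nonzero $E=\Hom(W^2(m-l),W^3(n-l))$ equals $W^3(n-l)\otimes W^2(m-l)^*$. By Lemma \ref{lem:simple} and Burnside's theorem, these are finite-dimensional, simple and pairwise inequivalent $A_{g_3,n}(V)$-$A_{g_2,m}(V)$-bimodules. So $\B_{n,m}$ is semisimple, and Schur's lemma gives
\begin{equation}\label{eq:schur}
\Hom_{\mathrm{bimod}}(\B_{n,m},E)=X(W^2,W^3)^*.
\end{equation}
Here $\xi$ corresponds to the projection onto $X(W^2,W^3)\otimes E$ followed by $\xi\otimes1$.

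\begin{theorem}\label{thm:structure}
The map $v\mapsto\bigl(o^F_{n-m}(v)|_{W^2(m-l)}\bigr)_{W^2,W^3,l}$ induces an isomorphism of bimodules $\A_{n,m}\cong\B_{n,m}$.
\end{theorem}

\begin{proof}
By \eqref{eq:F}, its kernel on $M^1$ is $\mathcal O_{n,m}$. By Proposition \ref{prop:products} applied to $F$, it induces a bimodule map.

Suppose that it is not surjective. Since $\B_{n,m}$ is semisimple, some nonzero bimodule map from $\B_{n,m}$ to one of the spaces $E$ kills the image. By \eqref{eq:schur}, this map is given by some $\xi\ne0$. Then $I=(\xi\otimes1)\circ F$ satisfies $o^I_{n-m}(v)W^2(m-l)=0$ for all $v$. As $E\ne0$, Lemma \ref{lem:nonzero} gives $I=0$. This contradicts Lemma \ref{lem:universal}.
\end{proof}

\section{The twisted fusion rules theorem and tensor products}\label{sec:fusion}

\subsection{The fusion rules theorem}
The case $n=m$ of the next theorem is \eqref{eq:main}.

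\begin{theorem}\label{thm:fusion}
Let $g_1,g_2$ be commuting automorphisms of $V$ with $g_1^T=g_2^T=1$, and let $g_3=g_1g_2$. Assume that $V$ is strongly rational, or merely that \eqref{eq:finite} holds. Let $M^k$ be a $g_k$-twisted module for $k=1,2,3$, with $M^2$ and $M^3$ irreducible. Let $m,n\in\frac1T\N$ satisfy $M^2(m)\ne0$ and $M^3(n)\ne0$. Then $I\mapsto\bigl(v\otimes u\mapsto o^I_{n-m}(v)u\bigr)$ is a linear isomorphism
\[
\I\binom{M^3}{M^1\,M^2}\cong\Hom_{A_{g_3,n}(V)}\bigl(\A_{g_3,g_2,n,m}(M^1)\otimes_{A_{g_2,m}(V)}M^2(m),\,M^3(n)\bigr).
\]
\end{theorem}

\begin{proof}
By adjunction, the right side is $\Hom_{\mathrm{bimod}}(\A_{n,m},E)$ with $E=\Hom(M^2(m),M^3(n))\ne0$. By Theorem \ref{thm:structure} and \eqref{eq:schur}, this is $X(M^2,M^3)^*$. By Lemma \ref{lem:universal}, that is the left side. Under these identifications, $\xi$ corresponds to $I=(\xi\otimes1)\circ F$ on the left and to $v\otimes u\mapsto o^I_{n-m}(v)u$ on the right.
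\end{proof}

\begin{remark}
The nonvanishing hypothesis cannot be dropped. Take the Ising vertex operator algebra $V=L(\frac12,0)$, with $g_k=1$, $M^k=V$ and $m=1$. Since $V(1)=0$, the right side of \eqref{eq:main} is zero, but the left side contains $Y$.

The same proof works with $M^2(m-l)$ and $M^3(n-l)$ whenever both are nonzero. Taking $l=m=n$, we see that \eqref{eq:main} holds for every $m$ if $M^2(m)$ and $M^3(m)$ are replaced by $M^2(0)$ and $M^3(0)$.

By additivity, the theorem also extends to finite direct sums $M^2,M^3$ of irreducible modules, provided each summand carries its own grading and satisfies the hypothesis.
\end{remark}

\subsection{Tensor products}
For a left $A_{g_2,m}(V)$-module $U$, put
\[
\M(M^1,U)=\bigoplus_{n\in\frac1T\N}\A_{n,m}\otimes_{A_{g_2,m}(V)}U,
\]
as in \cite{Z24}, with the $n$-th summand in degree $n$.

\begin{proposition}\label{prop:module}
The space $\M(M^1,U)$ is an admissible $g_3$-twisted module, with
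\[
o_{n-p}(a)(v\otimes u)=(a\lstar^n_{m,p}v)\otimes u\qquad(a\in V,\ v\in\A_{p,m},\ u\in U).
\]
\end{proposition}

\begin{proof}
Tensor the isomorphism of Theorem \ref{thm:structure} with $U$ and sum over $n$. This gives
\begin{equation}\label{eq:M}
\M(M^1,U)\cong\bigoplus_{W^2,W^3,\,l\le m}X(W^2,W^3)\otimes W^3\otimes\bigl(W^2(m-l)^*\otimes_{A_{g_2,m}(V)}U\bigr),
\end{equation}
where $W^3(s)$ lies in degree $s+l$. The right side is a direct sum of copies of the modules $W^3$ with shifted gradings, so it is an admissible module. By \eqref{eq:left} applied to $F$, its modes are given by the stated formula.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $M^2\in\Irr_{g_2}(V)$ and $M^2(m)\ne0$. Then there is an isomorphism of admissible modules
\[
\M(M^1,M^2(m))\cong P:=\bigoplus_{W^3\in\Irr_{g_3}(V)}X(M^2,W^3)\otimes W^3.
\]
Under it, the sum over $W^3$ of the operators $F$ is an intertwining operator, again denoted by $F$, whose components satisfy
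\[
o^F_{n-p}(v)\,o_{p-m}(b)u=(v\rstar^n_{m,p}b)\otimes u\qquad(v\in M^1,\ b\in V,\ u\in M^2(m)).
\]
If $V$ is strongly rational, then $\bigl(\M(M^1,M^2(m)),F\bigr)$ is a tensor product of $M^1$ and $M^2$.
\end{theorem}

\begin{proof}
Take $U=M^2(m)$ in \eqref{eq:M}. The last factor has dual $\Hom_{A_{g_2,m}(V)}(M^2(m),W^2(m-l))$. By Lemma \ref{lem:simple}, that factor vanishes unless $(W^2,l)=(M^2,0)$, and in this case evaluation identifies it with $\C$. This gives the isomorphism, which in degree $n$ is $v\otimes u\mapsto o^F_{n-m}(v)u$. The formula for the components is then \eqref{eq:right}.

For irreducible $M^3$, Schur's lemma gives $\Hom_V(P,M^3)=X(M^2,M^3)^*$. So $\phi\mapsto\phi\circ F$ is a bijection onto $\I\binom{M^3}{M^1\,M^2}$ by Lemma \ref{lem:universal}. The same then holds for finite direct sums of irreducible modules.

Now let $V$ be strongly rational. Every $g_3$-twisted module is such a sum, by Proposition \ref{prop:known}(2), \eqref{eq:finite} and the finite dimension of weight spaces. It remains to see that $P$ is ordinary, that is, that the fusion rules are finite. For the abelian group $G=\langle g_1,g_2\rangle$, the algebra $V^G$ is regular. The modules $M^1,M^2,W^3$ are ordinary $V^G$-modules, hence finite direct sums of irreducible ones. A twisted intertwining operator among them is an intertwining operator for $V^G$. So Proposition \ref{prop:known}(3) applies.
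\end{proof}

\begin{remark}\label{rmk:Tm}
Theorem 5.7 of \cite{Z24} asserts that the submodule $T_m(M^1,M^2)$ of $\M(M^1,M^2(m))$ generated by the degree $m$ component is a tensor product. If $M^2(m)=0$, this submodule is zero. Otherwise Theorem \ref{thm:tensor} identifies it with the sum of those $X(M^2,W^3)\otimes W^3$ for which $W^3(m)\ne0$. The assertion therefore holds exactly when $M^2(m)\ne0$ and $W^3(m)\ne0$ for every $W^3$ with $\I\binom{W^3}{M^1\,M^2}\ne0$, or when all these spaces of intertwining operators vanish. In particular it holds for $m=0$.

The condition on $W^3$ is not automatic. Let $V=L(\frac12,0)$, $M^1=M^2=L(\frac12,\frac12)$ and $m=1$. Then $M^2(1)\ne0$, and $P\cong V$ by the Ising fusion rules \cite{DMZ94}, but $T_1(M^1,M^2)=0$.
\end{remark}

\end{document}
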